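\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\PP{\mathbb{P}}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\vol}{vol}

\title{Simultaneous correlation inequalities for volume polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We strengthen the correlation inequalities of Huh, Micha{\l}ek, Wang, and Xiao for nef classes on projective varieties and compact K\"ahler manifolds. We show that a volume polynomial translated by a nef class dominates, coefficient by coefficient, a sum of separate translates of its monomials, and that the volume of the class can be divided among the monomials in any prescribed way. The known inequalities follow by giving the whole volume to one monomial. The new inequality attains equality on every variety, and for each choice of weights it describes the closed convex cone spanned by the corresponding volume polynomials. As applications, we add correction terms to the reverse Khovanskii--Teissier inequality and prove correlation inequalities for arbitrary families of bases of a realizable matroid.
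\end{abstract}
\maketitle

\section{Introduction}

The members of a cover of a basis are negatively correlated in a random basis of a vector configuration. To make this precise, let $M$ be a matroid on a finite set $E$ that is realizable over some field, and write $\Pr(S)$ for the proportion of its bases that contain $S$. Subsets $I_1,\dots,I_m$ of a basis $B$ form an \emph{$r$-cover} of $B$ if each element of $B$ lies in exactly $r$ of them. For such a cover, Huh, Micha{\l}ek, Wang, and Xiao \cite[Theorem 6.1]{HMWX} proved that
\[
\Pr(B)^r\le \Pr(I_1)\cdots\Pr(I_m).
\]
This inequality treats one basis at a time, whereas a single set may take part in covers of many bases. We show that each set needs to be counted only once.

\begin{theorem}\label{thm:matroid}
Let $M$ be a realizable matroid of positive rank, let $0<r<m$ be integers, and let $\mathcal F_1,\dots,\mathcal F_m$ be families of subsets of $E$. If $\mathcal F$ is the set of bases that have an $r$-cover in $\mathcal F_1\times\dots\times\mathcal F_m$, then
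\[
\Big(\sum_{B\in\mathcal F}\Pr(B)\Big)^r\le\prod_{j=1}^m\ \sum_{S\in\mathcal F_j}\Pr(S).
\]
\end{theorem}

For example, consider the spanning trees of a cycle with four edges. If $\mathcal F_1,\mathcal F_2,\mathcal F_3$ are the three partitions of the edges into two pairs and $r=2$, then both sides equal $1$.

Both inequalities come from intersection theory. Let $X$ be a projective variety over an algebraically closed field, or a connected compact K\"ahler manifold, of dimension $d\ge1$. A \emph{nef class} is a nef $\RR$-divisor class in the first case and a nef $(1,1)$-class in the second. Parentheses denote intersection numbers.

A \emph{multiset} on a nonempty finite set $E$ is a vector $S\in\ZZ_{\ge0}^E$, and $S\subseteq B$ refers to the coordinatewise order. We use the multi-index notation
\[
|S|=\sum_e S(e),\qquad S!=\prod_e S(e)!,\qquad \binom BS=\prod_e\binom{B(e)}{S(e)},\qquad x^S=\prod_e x_e^{S(e)},
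\]
with $0^0=1$. From now on, \emph{the letter $B$ always denotes a multiset with $|B|=d$}. Given nef classes $\alpha$ and $\beta=(\beta_e)_{e\in E}$, put $\alpha^{[k]}=\alpha^k/k!$ and $\beta^{[S]}=\beta^S/S!$, and consider the polynomial
\begin{equation}\label{eq:F}
F(x)=\Big(\big(\alpha+\sum_{e}x_e\beta_e\big)^{[d]}\Big)=\sum_{|S|\le d}a_Sx^S,
\quad\text{where}\quad a_S=\big(\beta^{[S]}\alpha^{[d-|S|]}\big).
\end{equation}
Its constant term is $a_\emptyset=(\alpha^{[d]})$, and its part of degree $d$ is the \emph{volume polynomial} $\sum_Ba_Bx^B$ of $\beta$. An \emph{$r$-cover} of $B$ is a tuple $I=(I_1,\dots,I_m)$ of multisets $I_j\subseteq B$ with sum $rB$, and we write $\binom BI=\prod_j\binom B{I_j}$. The main theorem of \cite{HMWX} says that every $r$-cover of $B$ satisfies
\begin{equation}\label{eq:cover}
\binom BI\,a_B^{\,r}\,a_\emptyset^{\,m-r}\le a_{I_1}\cdots a_{I_m}.
\end{equation}
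The case $r=1$, $m=2$ is the reverse Khovanskii--Teissier inequality of Lehmann--Xiao \cite{LX} and Jiang--Li \cite{JL}. For a convex body and coordinate segments, \eqref{eq:cover} is the inequality of Bollob\'as and Thomason \cite{BT}.

The constant in \eqref{eq:cover} is optimal. However, apart from trivial factors, the inequality involves only one monomial of the volume polynomial of $\beta$. Our main result involves all of them, under the same hypotheses. We write $G\preceq F$ if $F-G$ has nonnegative coefficients.

\begin{theorem}\label{thm:main}
Let $\alpha$ and $\beta=(\beta_e)_{e\in E}$ be nef classes on a $d$-dimensional projective variety or compact K\"ahler manifold. For any nonnegative weights $w=(w_B)$ satisfying
\begin{equation}\label{eq:weights}
\sum_B w_B\big(\beta^{[B]}\big)=\big(\alpha^{[d]}\big),
\end{equation}
there are vectors $t_B\in\RR_{\ge0}^E$ such that $t_B^B=w_B$ for every $B$ and
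\[
\sum_B\big(\beta^{[B]}\big)\,(x+t_B)^B\ \preceq\ \Big(\big(\alpha+\sum_e x_e\beta_e\big)^{[d]}\Big).
\]
\end{theorem}

The two sides agree in degrees $0$ and $d$. In terms of coefficients, the conclusion reads
\begin{equation}\label{eq:coefficient}
\sum_{B\supseteq S}\binom BS\,a_B\,t_B^{B-S}\le a_S\quad\text{for every $S$ with $|S|\le d$.}
\end{equation}
To recover \eqref{eq:cover} when $a_B>0$, put all the weight on $B$ and multiply the inequalities \eqref{eq:coefficient} for $S=I_1,\dots,I_m$. This one-term case is the analogue of the box theorem of \cite{BT}, with the coordinates of $t_B$ as the side lengths of the box. We say that a polynomial $\sum_{|S|\le d}a_Sx^S$ with nonnegative coefficients has the \emph{box property} if, for all $w\ge0$ with $\sum_Bw_Ba_B=a_\emptyset$, there are nonnegative vectors $t_B$ with $t_B^B=w_B$ that satisfy \eqref{eq:coefficient}.

\begin{example}\label{ex:equality}
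Theorem~\ref{thm:main} is sharp for every $X$ and every $\beta$. Take a positive vector $c$, and let $\alpha=\sum_ec_e\beta_e$ and $w_B=c^B$. Any vector $t_B$ with $t_B^B=c^B$ satisfies $(c+t_B)^B\ge2^dc^B$. At $x=c$ the left-hand side is therefore at least the right-hand side, which forces equality in every coefficient.
\end{example}

Eliminating the vectors $t_B$ gives a version of \eqref{eq:cover} in which the covers vary with $B$ and may share members. Inequality \eqref{eq:cover} itself is the case where $g_j$ is the indicator function of $\{I_j\}$.

\begin{corollary}\label{cor:families}
Let $0<r<m$, and let $g_1,\dots,g_m$ be nonnegative functions on the multisets of cardinality at most $d$. Define $g(B)\ge0$ by
\[
g(B)^r=\max_I\binom BI g_1(I_1)\cdots g_m(I_m),
\]
the maximum being over the $r$-covers of $B$ with $m$ members. For any nef classes $\alpha$ and $\beta$,
\[
\Big(\sum_Bg(B)\,\beta^{[B]}\Big)^r\Big(\alpha^{[d]}\Big)^{m-r}\le\prod_{j=1}^m\Big(\sum_Sg_j(S)\,\beta^{[S]}\alpha^{[d-|S|]}\Big).
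\]
\end{corollary}

Another choice of weights sharpens individual cases of \eqref{eq:cover}.

\begin{corollary}\label{cor:refined}
Let $d=k_1+\dots+k_m$ with $m\ge2$ and all $k_j>0$. For nef classes $\alpha,\beta_1,\dots,\beta_m$ with $\sum_j(\beta_j^d)\le(\alpha^d)$, we have
\[
\Big(\beta_1^{[k_1]}\cdots\beta_m^{[k_m]}\Big)\Big(\alpha^{[d]}-\sum_{j}\beta_j^{[d]}\Big)^{m-1}
\le\prod_{j=1}^m\Big(\beta_j^{[k_j]}\alpha^{[d-k_j]}-\beta_j^{[k_j]}\beta_j^{[d-k_j]}\Big).
\]
In particular, if $0<k<d$ and nef classes $\alpha,\beta,\gamma$ satisfy $(\beta^d)+(\gamma^d)\le(\alpha^d)$, then
\begin{equation}\label{eq:rKT}
\big(\beta^k\gamma^{d-k}\big)\big(\alpha^d-\beta^d-\gamma^d\big)\le\binom dk\big(\beta^k\alpha^{d-k}-\beta^d\big)\big(\gamma^{d-k}\alpha^k-\gamma^d\big).
\end{equation}
\end{corollary}

When $(\alpha^d)>0$, replacing $\beta,\gamma$ by $\varepsilon\beta,\varepsilon\gamma$ and letting $\varepsilon\to0$ turns \eqref{eq:rKT} into the reverse Khovanskii--Teissier inequality. The relative corrections have order $\varepsilon^d$ on the left and orders $\varepsilon^{d-k}$ and $\varepsilon^k$ on the right. The bound therefore improves as soon as $\beta$ or $\gamma$ has positive volume. For $k=1$, related corrections are provided by Diskant's inequality \cite{BFJ}.

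\begin{example}
Suppose $d=2k$ and $(\alpha^d)=(\beta^d)=(\gamma^d)=1$. Write $(\beta^k\alpha^k)=\cosh a$ and $(\gamma^k\alpha^k)=\cosh b$, and assume $a,b>0$. Scale $\beta^k$ by $\sinh b/\sinh(a+b)$ and $\gamma^k$ by $\sinh a/\sinh(a+b)$. Then \eqref{eq:rKT} becomes
\[
(\beta^k\gamma^k)\le\binom{2k}k\,\frac{\cosh(a+b)}2,
\]
while the reverse Khovanskii--Teissier inequality has $\cosh(a+b)+\cosh(a-b)$ in the numerator.
\end{example}

It is natural to ask for \emph{all} the linear inequalities among the numbers $a_S$ that follow from the normalization \eqref{eq:weights}. Theorem~\ref{thm:main} answers this question.

\begin{theorem}\label{thm:cone}
Fix $d$, $E$, and positive weights $w$. Consider the polynomials \eqref{eq:F} that satisfy \eqref{eq:weights}, where $X$ ranges over the projective varieties over a fixed algebraically closed field, or over the compact K\"ahler manifolds. They span the same closed convex cone as the polynomials
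\[
(x+t)^B\ \text{ with $t\ge0$ and $t^B=w_B$},\qquad\text{and}\qquad x^S\ \text{ with $0<|S|<d$}.
\]
A linear inequality $\sum_S\lambda_Sa_S\ge0$ holds under \eqref{eq:weights} on every $X$ if and only if it holds under \eqref{eq:weights} on $(\PP^1)^d$.
\end{theorem}

Volume polynomials are Lorentzian in the sense of \cite{BH}. The next statement shows that Theorem~\ref{thm:main} is not a formal consequence of this fact together with \eqref{eq:cover}, even if \eqref{eq:cover} is applied to all nonnegative combinations of the given classes.

\begin{proposition}\label{prop:stronger}
There is a Lorentzian cubic $f$ in three variables such that the polynomials $f(\alpha+\sum_ex_e\beta_e)$, with $\alpha,\beta_e\in\RR^3_{\ge0}$, all satisfy \eqref{eq:cover} for every cover, but do not all have the box property.
\end{proposition}

Our arguments require a variety or a K\"ahler manifold. They do not settle \cite[Conjecture 6.2]{HMWX}, which predicts that the first inequality of this introduction holds for nonrealizable matroids as well.

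\subsection*{Outline of proof of Theorem~\ref{thm:main}}

The proof is independent of \eqref{eq:cover}. It adapts the polynomial method for the joints problem, developed by Yu--Zhao \cite{YZ}, Tidor--Yu--Zhao \cite{TYZ}, and Chao--Yu \cite{CY}, from affine space to an arbitrary projective variety. The closest earlier result is \cite[Theorem 3.1]{CY}, which concerns flats in affine space and is the model for Proposition~\ref{prop:points}.

\begin{enumerate}[(1)]\itemsep 2pt
\item We divide the sections of $N\alpha$ among finitely many points according to their orders of vanishing, shifted by the \emph{handicaps} of \cite{TYZ}. A similar division underlies Trusiani's multipoint Okounkov bodies \cite{Tru}, which are used in \cite{JL}.

\item In affine space, the method relies on the stability of polynomials of bounded degree under differentiation. A variety may have no vector fields. We take the points to be generic and differentiate with respect to their parameters instead, following an idea of Ein, K\"uchle, and Lazarsfeld \cite{EKL} (Lemma~\ref{lem:derivative}).

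\item We choose the handicaps so that each point receives a prescribed share of the sections, and we replace each share by a box (Proposition~\ref{prop:points}).

\item We apply this to the intersection points of many generic members of the linear systems $|\beta_e|$. Averaging the boxes proves the projective case.

\item The projective case contains the case of positive definite Hermitian forms. Yau's theorem carries it to K\"ahler manifolds, as in \cite{Pop}, \cite{LX}, and \cite[Proposition 3.1]{HMWX}.
\end{enumerate}

Steps (1) and (2) are carried out in Section~\ref{sec:leading}, step (3) in Section~\ref{sec:points}, and steps (4) and (5) in Section~\ref{sec:proof}. The other statements of the introduction are proved in Section~\ref{sec:applications}.

\section{Leading forms at generic points}\label{sec:leading}

\subsection{Differentiation of sections}

In this section and the next, $X$ is a $d$-dimensional projective variety over an algebraically closed field $\Bbbk$, the divisor $\alpha$ on $X$ is very ample, and $K$ is a field containing $\Bbbk$. The base change $X_K$ is integral.

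We call a point $p\in X(K)$ \emph{generic} if it is given by a $\Bbbk$-embedding $p:\Bbbk(X)\to K$ such that $K$ is separable over its image. We view $p$ as a $K$-rational point of $X_K$. It lies over every nonempty open subset of $X$, so it is a smooth point. Fix a nonempty finite set $P$ of generic points. No independence between different points of $P$ is assumed. Set
\[
V_N=H^0(X_K,N\alpha)=H^0(X,N\alpha)\otimes_\Bbbk K.
\]
Choose a trivialization of $\mathcal O(\alpha)$ on a nonempty open subset of $X$. It embeds $H^0(X,N\alpha)$ in $\Bbbk(X)$ and is valid near every point of $P$. A nonzero $s\in V_N$ then has a finite order of vanishing $\ord_ps$ at $p\in P$. Its \emph{leading form} $\ini_ps$ is a homogeneous polynomial of that degree on the tangent space $T_p=T_pX_K$.

For a polynomial $g(u)$ in $d$ variables, the \emph{Hasse derivatives} are defined by
\[
g(u+\varepsilon)=\sum_{\nu\in\ZZ_{\ge0}^d}\partial^{[\nu]}g(u)\,\varepsilon^\nu.
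\]
The span of all the Hasse derivatives of $g$ does not depend on the choice of linear coordinates.

Choose a separating transcendence basis $z_1,\dots,z_d$ of $\Bbbk(X)$. At each $q\in P$, the functions $u_i=z_i-q(z_i)$ are local coordinates, and they induce linear coordinates on $T_q$. We use these in the following lemma.

\begin{lemma}\label{lem:derivative}
Let $p\in P$, let $s\in V_N$ be nonzero, and suppose that $\partial^{[\nu]}\ini_ps\ne0$. There is $s_\nu\in V_N$ such that
\[
\ini_ps_\nu=\partial^{[\nu]}\ini_ps\qquad\text{and}\qquad\ord_qs_\nu\ge\ord_qs-|\nu|\ \text{ for all $q\in P$.}
\]
\end{lemma}

\begin{proof}
The extension $\Bbbk(X)/\Bbbk(z)$ is finite and separable. By Hensel's lemma, a $\Bbbk$-algebra homomorphism from $\Bbbk(X)$ to a power series ring over $K$ is determined by its constant term and its values on the $z_i$. Taylor expansion at $q$ is the homomorphism $\tau_q:\Bbbk(X)\to K[[u]]$ with constant term $q$ and $\tau_q(z_i)=q(z_i)+u_i$. We extend it $K$-linearly to $V_N$.

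A separable field extension is formally smooth \cite[Theorem 26.9]{Mat}. We may therefore lift the identity of $K$ through the successive powers of the ideal $(\varepsilon)=(\varepsilon_1,\dots,\varepsilon_d)$. This gives a $\Bbbk$-algebra homomorphism $\phi:K\to K[[\varepsilon]]$ such that
\[
\phi\equiv\mathrm{id}\bmod(\varepsilon)\qquad\text{and}\qquad\phi(p(f))=(\tau_pf)(-\varepsilon)\ \text{ for all $f\in\Bbbk(X)$.}
\]
For $q\in P$, let $\eta_q$ be the vector with entries $q(z_i)-\phi(q(z_i))$. These entries lie in $(\varepsilon)$, and $\eta_p=\varepsilon$. For a series $G\in K[[u]]$, let $G^\phi$ be obtained by applying $\phi$ to its coefficients. Then
\[
(\tau_qf)(u)=(\tau_qf)^\phi(u+\eta_q)\quad\text{in $K[[u,\varepsilon]]$, for all $f\in\Bbbk(X)$.}
\]
Indeed, both sides are $\Bbbk$-algebra homomorphisms in $f$ with constant term $q$, and they agree on the $z_i$.

Write $s=\sum_lf_l\otimes c_l$, and define sections $s_\nu\in V_N$ for all $\nu$ by $\sum_lf_l\otimes\phi(c_l)=\sum_\nu s_\nu\varepsilon^\nu$. Multiplying the identity for $f_l$ by $\phi(c_l)$ and summing, we obtain
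\[
\sum_\nu(\tau_qs_\nu)(u)\,\varepsilon^\nu=(\tau_qs)^\phi(u+\eta_q).
\]
Every term on the right has total degree at least $\ord_qs$ in $(u,\varepsilon)$, which proves the bound on $\ord_qs_\nu$. For $q=p$, the part of total degree $\ord_ps$ is $(\ini_ps)(u+\varepsilon)$. Comparing the coefficients of $\varepsilon^\nu$ gives the leading form of $s_\nu$.
\end{proof}

\subsection{Handicaps}

A \emph{handicap} is a vector $h\in\RR^P$ such that $h_p-h_q\notin\ZZ$ whenever $p\neq q$. Handicaps are dense in $\RR^P$. For nonzero $s\in V_N$, the minimum
\[
v(s)=\min_{p\in P}\,(\ord_ps+h_p)
\]
is attained at a unique point $p$, and we say that $s$ \emph{belongs} to $p$. Let $W_p=W_p(N,h)$ be the span of the leading forms at $p$ of the sections that belong to $p$. It is a graded space of polynomials on $T_p$.

\begin{lemma}\label{lem:spaces}
The spaces $W_p$ have the following properties.
\begin{enumerate}[(1)]\itemsep 2pt
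\item $\sum_{p\in P}\dim W_p=\dim V_N$.
\item $W_p$ is closed under Hasse derivatives in any linear coordinates on $T_p$.
\item If $Z\subseteq X_K$ is an integral closed subscheme and $Q\subseteq P$ consists of smooth points of $Z$, then
\[
\sum_{p\in Q}\dim\big(W_p|_{T_pZ}\big)\le h^0(Z,N\alpha).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Filter $V_N$ by the values of $v$. Each value is $n+h_p$ for a unique pair $(n,p)$. On the subspace $\{v\ge n+h_p\}$, take the term of degree $n$ in the expansion at $p$. This linear map has kernel $\{v>n+h_p\}$, and its image is the degree $n$ part of $W_p$. Now sum over all values of $v$.

(2) If $s$ belongs to $p$, so does the section $s_\nu$ of Lemma~\ref{lem:derivative}. Its order drops by exactly $|\nu|$ at $p$ and by at most $|\nu|$ at the other points.

(3) For each $p\in Q$ and each $n$, choose sections that belong to $p$ and whose leading forms restrict to a basis of the degree $n$ part of $W_p|_{T_pZ}$. Let $s$ be a nontrivial linear combination of the chosen sections, and let $n+h_p$ be the least value of $v$ on those that occur in it. The sections with larger value have order greater than $n$ at $p$. Hence $s$ has order $n$ at $p$, and its leading form does not vanish identically on $T_pZ$. As $Z$ is smooth at $p$, it follows that $s|_Z\ne0$. The chosen sections thus remain linearly independent on $Z$.
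\end{proof}

\section{Volume inequalities for sets of generic points}\label{sec:points}

\subsection{Choosing the handicap}

Let $\mu=(\mu_p)_{p\in P}$ be positive numbers with sum $1$, and put $c=|P|-1$.

\begin{lemma}\label{lem:balance}
For every $N\ge1$, there is a handicap $h$ such that
\[
\dim W_p(N+c,h)\ge\mu_p\dim V_N\quad\text{for all $p\in P$.}
\]
\end{lemma}

\begin{proof}
Let $C_p\subseteq\RR^P$ be the closure of the set of handicaps $h$ with $\dim W_p(N,h)\ge\mu_p\dim V_N$. By Lemma~\ref{lem:spaces}(1), these closed sets cover $\RR^P$. Let $R$ bound the orders of all nonzero sections in $V_N$ at all points of $P$. If some section belongs to $p$, then $h_p\le R+\min_qh_q$, so this inequality holds on $C_p$. Consider the simplex
\[
\Delta=\Big\{h\in\RR_{\le0}^P\ \Big|\ \sum_qh_q=-(R+1)|P|\Big\}.
\]
On $\Delta$ we have $\min_qh_q\le-R-1$, so $C_p$ misses the facet $h_p=0$. The Knaster--Kuratowski--Mazurkiewicz lemma \cite{KKM} says that closed sets which cover a simplex and are indexed by its facets, each missing its own facet, have a common point. Let $h^*$ be a common point of the $C_p$.

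Choose a handicap $h$ within $1/4$ of $h^*$ in the maximum norm. Given $p$, there is a handicap $h'$ within $1/2$ of $h$ such that $\dim W_p(N,h')\ge\mu_p\dim V_N$. Since $\alpha$ is very ample, some $\sigma\in V_c$ vanishes on $P\setminus\{p\}$ but not at $p$. If $s\in V_N$ belongs to $p$ for $h'$, then for $q\ne p$,
\[
\ord_p(\sigma s)+h_p\le\ord_ps+h'_p+\tfrac12<\ord_qs+h'_q+\tfrac12\le\ord_q(\sigma s)+h_q.
\]
Thus $\sigma s$ belongs to $p$ for $h$. Its leading form at $p$ is a nonzero scalar multiple of that of $s$, and so $W_p(N,h')\subseteq W_p(N+c,h)$.
\end{proof}

\subsection{From leading forms to boxes}

The next lemma is an algebraic form of the box theorem of \cite{BT}. We prove it by Shearer's entropy argument \cite{CGFS}.

\begin{lemma}\label{lem:box}
Let $W\subseteq K[u_1,\dots,u_d]$ be a nonzero finite-dimensional subspace closed under Hasse derivatives. There are positive numbers $t_1,\dots,t_d$ with product $\dim W$ such that every coordinate subspace $K^J\subseteq K^d$ satisfies
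\[
\prod_{i\in J}t_i\le\dim\big(W|_{K^J}\big).
\]
\end{lemma}

\begin{proof}
Fix a monomial order, and let $G$ be the set of leading exponents of nonzero elements of $W$, so that $|G|=\dim W$. Suppose $g\in W$ has leading exponent $\nu'+\nu''$, with $\nu'$ supported on $J$ and $\nu''$ supported off $J$. The restriction of $\partial^{[\nu'']}g$ to $K^J$ is the coefficient of $u^{\nu''}$ when $g$ is expanded in the variables outside $J$. Its leading exponent is $\nu'$. Hence the projection of $G$ to $\ZZ^J$ has at most $\dim(W|_{K^J})$ elements.

Let $(\xi_1,\dots,\xi_d)$ be uniformly distributed on $G$, and let $\log t_i$ be the conditional entropy $H(\xi_i\mid\xi_1,\dots,\xi_{i-1})$. By the chain rule, $\prod_it_i=|G|$. Since conditioning does not increase entropy,
\[
\sum_{i\in J}\log t_i\le H\big((\xi_i)_{i\in J}\big)\le\log\dim\big(W|_{K^J}\big).\qedhere
\]
\end{proof}

For each $p\in P$, fix arbitrary linear coordinates on $T_p$, indexed by a $d$-element set $A_p$.

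\begin{proposition}\label{prop:points}
There are positive numbers $t_{p,i}$, for $p\in P$ and $i\in A_p$, with the following properties.
\begin{enumerate}[(1)]\itemsep 2pt
\item For every $p\in P$, we have $\prod_{i\in A_p}t_{p,i}=\mu_p\,(\alpha^{[d]})$.
\item Let $Z\subseteq X_K$ be an integral closed subscheme. Let $Q\subseteq P$ be a set of smooth points of $Z$ such that, for each $p\in Q$, the tangent space $T_pZ$ is a coordinate subspace $K^{J_p}$ with $J_p\subseteq A_p$. Then
\[
\sum_{p\in Q}\ \prod_{i\in J_p}t_{p,i}\le\big(\alpha^{[\dim Z]}\cdot Z\big).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
For each $N$, take the handicap $h$ of Lemma~\ref{lem:balance}. By Lemma~\ref{lem:spaces}(2), we may apply Lemma~\ref{lem:box} to $W_p(N+c,h)$. Divide the resulting numbers by $N$, and call them $t_{p,i}(N)$. Then
\[
\prod_{i\in A_p}t_{p,i}(N)\ge\mu_p\frac{\dim V_N}{N^d}\qquad\text{and}\qquad\sum_{p\in P}\prod_{i\in A_p}t_{p,i}(N)=\frac{\dim V_{N+c}}{N^d}.
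\]
Both fractions tend to $(\alpha^{[d]})$, so the product at $p$ tends to $\mu_p(\alpha^{[d]})$. For $Z$ and $Q$ as in (2), Lemma~\ref{lem:spaces}(3) gives
\[
\sum_{p\in Q}\prod_{i\in J_p}t_{p,i}(N)\le\frac{h^0(Z,(N+c)\alpha)}{N^{\dim Z}},
\]
and the right-hand side tends to $(\alpha^{[\dim Z]}\cdot Z)$.

Each coordinate axis of $T_p$ is the tangent line of a curve that is smooth at $p$, cut out locally by $d-1$ local parameters. The last inequality for this curve shows that $t_{p,i}(N)$ is bounded. The limits along a convergent subsequence satisfy (1) and (2), and they are positive by (1).
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We must show that the polynomial \eqref{eq:F} has the box property. Only the coordinates $t_{B,e}$ with $B(e)>0$ matter, and we set the others equal to $1$. Taking $S=B-e$ in \eqref{eq:coefficient} gives the bound
\begin{equation}\label{eq:bound}
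a_B\,t_{B,e}\le a_{B-e}\quad\text{whenever $B(e)>0$.}
\end{equation}

\begin{lemma}\label{lem:limit}
Let $F$ be the limit of polynomials $F_l$ of degree at most $d$ with nonnegative coefficients. If each $F_l$ satisfies the condition of the box property for all positive weights, then $F$ has the box property.
\end{lemma}

\begin{proof}
Let $w\ge0$ satisfy $\sum_Bw_Ba_B=a_\emptyset$. When $a_B=0$, any $t_B$ with $t_B^B=w_B$ will do. If $a_\emptyset=0$, we take the relevant coordinates of the remaining $t_B$ to be zero.

If $a_\emptyset>0$, there are constants $c_l\to1$ such that the positive weights $c_l(w_B+1/l)$ satisfy the normalization for $F_l$, for large $l$. By \eqref{eq:bound}, the resulting vectors $t_B$ stay bounded whenever $a_B>0$. Discard the other terms of \eqref{eq:coefficient}, which are nonnegative, and pass to the limit along a subsequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for projective varieties]
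By Lemma~\ref{lem:limit}, we may suppose that $w$ is positive and that all classes are ample and rational. Multiplying all of them by one integer only rescales $F$, so we may suppose that they are very ample divisors.

\emph{Step 1: Generic complete intersections.}
Fix $n\ge d$ and let $\Lambda=E\times\{1,\dots,n\}$. The \emph{type} of a subset of $\Lambda$ is the multiset of its first coordinates. There are $\kappa_Sn^{|S|}/S!$ subsets of type $S$, where
\[
\kappa_S=\prod_{e\in E}\ \prod_{0\le j<S(e)}\Big(1-\frac jn\Big)\longrightarrow1\quad\text{as $n\to\infty$.}
\]
Let $U$ be the affine space $\prod_{(e,j)\in\Lambda}H^0(X,\beta_e)$, and let $K$ be a separable closure of $\Bbbk(U)$. The generic point of $U$ gives sections $(s_i)_{i\in\Lambda}$ on $X_K$. For $A\subseteq\Lambda$ with $|A|\le d$, let $Z_A\subseteq X_K$ be the common zero scheme of the $s_i$ with $i\in A$. It is the base change to $K$ of the generic fiber over $U$ of
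\[
Y_A=\{(y,s)\in X\times U\mid s_i(y)=0\text{ for all }i\in A\}.
\]
This is a vector bundle over $X$, hence a variety of dimension $\dim U+d-|A|$. It follows that $Z_A$ has pure dimension $d-|A|$, and that $\Bbbk(Y_A)$ is purely transcendental over $\Bbbk(X)$.

Suppose that $A$ has type $B$, so $|A|=d$. By very ampleness, there is $(y,s)\in Y_A$ such that $y$ is smooth and the $s_i$ with $i\in A$ have independent differentials at $y$. The projection $Y_A\to U$ is \'etale there, so $\Bbbk(Y_A)$ is finite and separable over $\Bbbk(U)$. Therefore $Z_A$ is reduced, and its points are the $\Bbbk(U)$-embeddings of $\Bbbk(Y_A)$ in $K$. Both extensions in the tower $\Bbbk(X)\subseteq\Bbbk(Y_A)\subseteq K$ are separable, so these points are generic. The intersection is transverse, and it has $(\beta^B)=B!\,a_B$ points. No $s_i$ with $i\notin A$ vanishes at any of them, because $s_i(y)$ is not identically zero on $Y_A$.

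Let $P$ be the disjoint union of the sets $Z_A$ with $|A|=d$. For $p\in Z_A$, put $A_p=A$, and use the differentials of the $s_i$ with $i\in A$ as coordinates on $T_p$. The set $P_B$ of points for which $A_p$ has type $B$ has cardinality $\kappa_Bn^da_B$.

\emph{Step 2: A box at each point.}
For $p\in P_B$, put $\mu_p=w_B/(\kappa_Bn^da_\emptyset)$. These numbers sum to $1$ by \eqref{eq:weights}. Let $t_{p,i}$ be given by Proposition~\ref{prop:points}.

Let $A\subseteq\Lambda$ have type $S$. At each $p$ with $A\subseteq A_p$, the scheme $Z_A$ is smooth with tangent space $K^{A_p\setminus A}$. The divisors defining $Z_A$ intersect properly, so $\beta^S$ is represented by a combination of all the components of $Z_A$ with positive integer coefficients. Summing Proposition~\ref{prop:points}(2) over these components, we get
\[
\sum_{p\,:\,A\subseteq A_p}\ \prod_{i\in A_p\setminus A}t_{p,i}\le\big(\beta^S\alpha^{[d-|S|]}\big)=S!\,a_S.
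\]
Summing next over all $A$ of type $S$ gives
\begin{equation}\label{eq:summed}
\sum_{B\supseteq S}\ \sum_{p\in P_B}\ \sum_{\substack{A\subseteq A_p\\ \text{of type }S}}\ \prod_{i\in A_p\setminus A}t_{p,i}\le\kappa_S\,n^{|S|}a_S.
\end{equation}

\emph{Step 3: Averaging.}
For $B(e)>0$, let $t_{B,e}$ be $n$ times the geometric mean of the numbers $t_{p,i}$, where $p\in P_B$ and $i\in A_p$ has first coordinate $e$. By Proposition~\ref{prop:points}(1), we have $t_B^B=w_B/\kappa_B$.

For fixed $B$, the two inner sums in \eqref{eq:summed} have $|P_B|\binom BS$ terms in all. An element of $A_p$ with first coordinate $e$ is missed by a proportion $1-S(e)/B(e)$ of the sets $A$. The geometric mean of these terms is therefore $(t_B/n)^{B-S}$. The inequality of arithmetic and geometric means now gives
\[
\sum_{B\supseteq S}\kappa_B\binom BS\,a_B\,t_B^{B-S}\le\kappa_S\,a_S.
\]
All $a_B$ are positive, so the cases $S=B-e$ show that the vectors $t_B$ stay bounded as $n\to\infty$. Their limits along a subsequence satisfy $t_B^B=w_B$ and \eqref{eq:coefficient}.
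\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for compact K\"ahler manifolds]
By Lemma~\ref{lem:limit}, we may suppose that $w$ is positive and that all classes are K\"ahler. Choose K\"ahler forms representing the $\beta_e$, and denote them by the same letters. By Yau's theorem \cite{Yau}, a K\"ahler class contains a K\"ahler form with any prescribed smooth positive volume form of the correct total mass. In view of \eqref{eq:weights}, we may thus represent $\alpha$ by a K\"ahler form with
\[
\alpha^{[d]}=\sum_Bw_B\,\beta^{[B]}\quad\text{at every point of $X$.}
\]

On the abelian variety $(\CC/\ZZ[\sqrt{-1}])^d$, every constant positive $(1,1)$-form represents an ample $\RR$-divisor class, and intersection numbers are proportional to wedge products. So the projective case applies to the values of our forms on the tangent space at any $y\in X$. It gives vectors $t_B(y)$ with $t_B(y)^B=w_B$ and
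\begin{equation}\label{eq:pointwise}
\sum_{B\supseteq S}\binom BS\,t_B(y)^{B-S}\,\beta^{[B]}\le\beta^{[S]}\alpha^{[d-|S|]}\quad\text{at $y$, for all $S$.}
\end{equation}
By \eqref{eq:bound}, the coordinates of all such vectors are bounded uniformly in $y$. Since $w_B>0$, they are also bounded away from zero. The set of pairs consisting of a point $y$ and a solution at $y$ is therefore compact, and it projects onto $X$. A continuous surjection of compact metric spaces has a Borel section, so we may take $y\mapsto t_B(y)$ to be measurable.

Let $\rho_B$ be the probability measure $\beta^{[B]}/a_B$, and define $t_B$ by
\[
\log t_{B,e}=\int_X\log t_{B,e}(y)\,d\rho_B(y).
\]
Then $t_B^B=w_B$, and Jensen's inequality gives $a_Bt_B^{B-S}\le\int_Xt_B(y)^{B-S}\beta^{[B]}$. Integrating \eqref{eq:pointwise} proves \eqref{eq:coefficient}.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Inequalities for intersection numbers}

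\begin{proof}[Proof of Corollary~\ref{cor:families}]
We may suppose that $\Omega=\sum_Bg(B)a_B$ is positive. Apply Theorem~\ref{thm:main} with $w_B=g(B)a_\emptyset/\Omega$. For each $B$, let $(I_{B,1},\dots,I_{B,m})$ be a cover attaining the maximum in the definition of $g(B)$. Multiply \eqref{eq:coefficient} by $g_j(S)$, sum over $S$, and keep one term for each $B$. This gives
\[
\sum_Sg_j(S)\,a_S\ge\sum_Ba_B\,g_j(I_{B,j})\binom B{I_{B,j}}t_B^{B-I_{B,j}}.
\]
Since $\sum_j(B-I_{B,j})=(m-r)B$, H\"older's inequality shows that
\[
\prod_{j=1}^m\Big(\sum_Sg_j(S)a_S\Big)^{1/m}\ge\sum_Ba_B\,g(B)^{r/m}w_B^{(m-r)/m}=\Omega^{r/m}a_\emptyset^{(m-r)/m}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:refined}]
Let $E=\{1,\dots,m\}$ and $B=(k_1,\dots,k_m)$. By the Khovanskii--Teissier inequalities, the factors on the right are nonnegative, so we may suppose that $a_B>0$. Give weight $1$ to each multiset $B_j$ consisting of $d$ copies of $j$. Give $B$ the weight $w_B=(a_\emptyset-\sum_ja_{B_j})/a_B$, and give all other multisets weight zero. The $j$-th coordinate of $t_{B_j}$ must be $1$. For the multiset $S_j$ consisting of $k_j$ copies of $j$, inequality \eqref{eq:coefficient} implies
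\[
a_B\,t_B^{B-S_j}\le a_{S_j}-\binom d{k_j}a_{B_j}.
\]
The right-hand side is the $j$-th factor in the statement, and the product of the left-hand sides is $a_B(a_Bw_B)^{m-1}$.
\end{proof}

\subsection{The strength of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:cone}]
The two sides of the inequality in Theorem~\ref{thm:main} differ by a nonnegative combination of monomials $x^S$ with $0<|S|<d$. Hence every $F$ satisfying \eqref{eq:weights} lies in the cone spanned by the listed polynomials.

For both assertions, it remains to obtain each listed polynomial as a limit of polynomials $F$ that come from $(\PP^1)^d$ and satisfy \eqref{eq:weights}. The polynomials $F$ of $(\PP^1)^d$ are the products of $d$ affine linear forms with nonnegative coefficients. They include $(x+t)^B$, which satisfies \eqref{eq:weights} when $t^B=w_B$. Given $S$ with $0<|S|<d$, choose $B\supseteq S$ and consider
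\[
\prod_{e\in E}(x_e+\varepsilon)^{S(e)}(\delta x_e+1)^{B(e)-S(e)},\quad\text{where}\quad\varepsilon^{|S|}=w_B\,\delta^{d-|S|}.
\]
This product satisfies \eqref{eq:weights}, and it tends to $x^S$ as $\delta\to0$.
\end{proof}

The proof of Proposition~\ref{prop:stronger} rests on the following observation. For the reverse Khovanskii--Teissier inequality and ample divisors, strictness was proved geometrically in \cite[Theorem 1.1]{JL}.

\begin{lemma}\label{lem:strict}
Suppose that $\sum_{|S|\le d}a_Sx^S$ has the box property and that all $a_S$ are positive. If $B$ is supported on at least two elements and the cover $I$ has a member other than $\emptyset$ and $B$, then \eqref{eq:cover} is strict.
\end{lemma}

\begin{proof}
Say $I_1\ne\emptyset,B$. There is a multiset $B'\ne B$ of cardinality $d$ that contains $I_1$ and has the same support as $I_1$. Indeed, if this support is a single element, the only candidate differs from $B$, and otherwise there are at least two candidates.

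Give $B'$ a small weight $\varepsilon>0$, and put the remaining weight on $B$. Multiplying the inequalities \eqref{eq:coefficient} for $S=I_1,\dots,I_m$, we get
\[
\binom BI\,a_B^{\,r}\,(a_\emptyset-\varepsilon a_{B'})^{m-r}\le\Big(a_{I_1}-\frac{\varepsilon\,a_{B'}}{t_{B'}^{I_1}}\Big)a_{I_2}\cdots a_{I_m}.
\]
As $\varepsilon\to0$, the coordinates of $t_{B'}$ stay bounded by \eqref{eq:bound}, while $t_{B'}^{B'}=\varepsilon$. Since $I_1$ and $B'$ have the same support, $t_{B'}^{I_1}$ tends to zero. The left-hand side differs from that of \eqref{eq:cover} by $O(\varepsilon)$, whereas the right-hand side is smaller than that of \eqref{eq:cover} by an unbounded multiple of $\varepsilon$. So \eqref{eq:cover} is strict.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stronger}]
We start from the Lorentzian cubic of \cite[Example 5.3]{HMWX},
\[
f_0=14y_1^3+6y_1^2y_2+24y_1^2y_3+12y_1y_2y_3+6y_1y_3^2+3y_2y_3^2.
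\]
The polynomial $f_0(1,x_1,x_2)$ violates \eqref{eq:cover} for the cover of $B=(1,2)$ by $(1,0)$ and $(0,2)$, since $3\cdot14>6\cdot6$. For $0\le s\le1$, set
\[
f_s(y)=f_0\big((1-s)y+s(y_1+y_2+y_3)(1,1,1)\big).
\]
Nonnegative linear substitutions preserve the Lorentzian property \cite[Theorem 2.10]{BH}. For $s>0$ and nonzero vectors $\alpha,\beta_e\ge0$, all coefficients $a_S$ of $f_s(\alpha+\sum_ex_e\beta_e)$ are positive.

Let $\Sigma$ be the set of $s$ for which \eqref{eq:cover} holds for all covers and all nonnegative vectors. It is closed and does not contain $0$. It contains $1$, since $f_1$ is a positive multiple of a volume polynomial on $\PP^3$. Let $s_0>0$ be its least element. We claim that $f=f_{s_0}$ has the required property.

Suppose instead that every polynomial $f(\alpha+\sum_ex_e\beta_e)$ has the box property. To test membership in $\Sigma$, it suffices to take $|E|=3$, and by homogeneity it suffices to take unit vectors. By Gordan's lemma, every cover is a concatenation of covers from a finite list, so finitely many covers suffice. A cover whose members are all $\emptyset$ or $B$ gives an identity. If $B$ is supported on one element, \eqref{eq:cover} holds for all $s>0$, because the Lorentzian property makes the sequence $i!\,(3-i)!\,a_i$ log-concave. For each remaining cover, Lemma~\ref{lem:strict} shows that \eqref{eq:cover} is strict at $s_0$ for all unit vectors. By compactness, these inequalities persist for $s$ slightly less than $s_0$. This contradicts the choice of $s_0$.
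\end{proof}

\subsection{Families of bases and of projections}

\begin{proof}[Proof of Theorem~\ref{thm:matroid}]
Let $d$ be the rank of $M$. Realize $M$ by a $d$-dimensional subspace of $\Bbbk^E$ with $\Bbbk$ algebraically closed, and let $X$ be its closure in $(\PP^1)^E$. Let $\beta_e$ be the pullback of the point class of the $e$-th factor, and let $\alpha=\sum_e\beta_e$. As shown in the proof of \cite[Theorem 6.1]{HMWX}, for every independent set $S$ the number $a_S$ counts the bases containing $S$. Thus $\Pr(S)=a_S/a_\emptyset$.

Let $g_j$ be the indicator function of the independent members of $\mathcal F_j$. Then $g(B)\ge1$ for all $B\in\mathcal F$, and the theorem follows on dividing the inequality of Corollary~\ref{cor:families} by $a_\emptyset^m$.
\end{proof}

The volume polynomials of convex bodies and of positive semidefinite Hermitian matrices are limits of positive multiples of volume polynomials of nef divisors \cite[Propositions 2.5 and 2.7]{HMWX}. By Lemma~\ref{lem:limit}, Theorem~\ref{thm:main} and its corollaries therefore hold for mixed volumes and mixed discriminants. We record one consequence. For vectors $(v_e)_{e\in E}$ in $\RR^d$ and a linearly independent set $S\subseteq E$, let $|v_S|$ be the $|S|$-dimensional volume of the parallelepiped spanned by the vectors in $S$. Let $\pi_S$ be the orthogonal projection onto their orthogonal complement.

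\begin{corollary}
Let $0<r<m$, and let $\mathcal F_1,\dots,\mathcal F_m$ be families of linearly independent subsets of $E$. Let $\mathcal F$ be the family of subsets of $E$ that index bases of $\RR^d$ and have an $r$-cover in $\mathcal F_1\times\dots\times\mathcal F_m$. Every convex body $C\subseteq\RR^d$ satisfies
\[
\Big(\sum_{B\in\mathcal F}|v_B|\Big)^r\vol_d(C)^{m-r}\le\prod_{j=1}^m\ \sum_{S\in\mathcal F_j}|v_S|\vol_{d-|S|}(\pi_SC).
\]
\end{corollary}

\begin{proof}
The coefficient of $x^S$ in $\vol_d(C+\sum_ex_e[0,v_e])$ is $|v_S|\vol_{d-|S|}(\pi_SC)$. Apply Corollary~\ref{cor:families} to the indicator functions of the families $\mathcal F_j$.
\end{proof}

When the $v_e$ form the standard basis and each $\mathcal F_j$ has one member, this is the Bollob\'as--Thomason inequality for convex bodies.

\end{document}
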